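# Absence of normal conduction by proximity in chains of coupled spins and bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an XXZ chain coupled with strength $g$ to a Bose–Hubbard chain, with disorder of width $W$ on only one of the two species. The intersite couplings are at most $\delta W$ in the disordered species and at most $\delta g^2/W$ in the clean one, where $\delta$ is small and independent of $g/W$. For bosons with bounded occupation, we prove that the particle and heat conductivities vanish and that transport is subdiffusive at all times, for every initial state. Typical sites remember their state for a time that is a stretched exponential in $1/\delta$. This memory survives unbounded occupation at finite density, and for it the scale $g^2/W$ is optimal. The proof uses neither adiabatic elimination nor an assumption on level statistics.

## I. Introduction

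Disorder can stop the diffusion of a single particle [1], and perturbation theory indicates that it can do the same to interacting particles [2]. A bath is expected to destroy such many-body localization (MBL). Nandkishore pointed out that a small clean bath may instead become localized itself [3]. This *MBL proximity effect* has been examined numerically [4–6] and with cold atoms [7], but its fate at large sizes and long times has remained unclear [8].

Marino and Nandkishore proposed a realization with coupled spins and bosons [9]. They eliminated the disordered species adiabatically, neglecting its intersite couplings, and estimated the leading term of a locator expansion. This gave a critical hopping $(g^2/W)e^{-\Sigma_T\xi/2}$ for the clean bosons, where $\Sigma_T$ is the entropy density and $\xi$ the localization length.

Rigorous results valid at all energies concern chains in which every degree of freedom is disordered. Slow thermalization was proved in Ref. [10]. MBL has been derived from an unproved bound on level attraction [11–13], and unconditionally for chains with very weak links [13]. Closest to the present work, De Roeck, Giacomin, Huveneers and Prośniak proved that the heat conductivity vanishes in spin-1/2 chains with a strong independent random field on each spin [14]. These theorems do not cover the proximity effect. The clean species feels only an induced disorder of size $g^2/W$, which depends on the state of the other species and can be arbitrarily small compared with the off-diagonal terms of the hamiltonian.

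Here we prove the absence of normal conduction in the microscopic model of Ref. [9], at the scale conjectured there and with all intersite couplings retained. We show that long localized stretches are only exponentially rare, and use them as bottlenecks as in Refs. [14,15]. We do not prove that the infinite chain has an MBL phase.

Section II states the results. Sections III and IV treat disorder on the spins and on the bosons. The Appendix constructs a convergent locator expansion that tolerates two widely different disorder strengths.

## II. The model

The hamiltonian is $H=\sum_x(H_x+v_x)$, with

$$
\begin{aligned}
H_x&=\tfrac U2 n_x(n_x-1)-\omega_xn_x+h_x\sigma^z_x+g(\sigma_x^+b_x+\text{h.c.}),\\
v_x&=-J(b_x^\dagger b_{x+1}+\text{h.c.})+\alpha(\sigma_x^+\sigma^-_{x+1}+\text{h.c.})+\lambda\sigma^z_x\sigma^z_{x+1}.
\end{aligned}\tag{1}
$$

It conserves $\mathcal N=\sum_x(n_x+\sigma_x^+\sigma_x^-)$. Except in Sec. IV B, the occupations are restricted to $n_x\le\nu$. We consider two setups. In each, the random parameters are independent and uniform in $[-W/2,W/2]$.

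| Disordered species | Random | Constant | $J_{\rm dis}$ | $J_{\rm cl}$ | Label $\tau_x$ |
|---|---|---|---|---|---|
| spins | $h_x$ | $\omega_x=\omega_0$ | $\max(\lvert\alpha\rvert,\lvert\lambda\rvert)$ | $\lvert J\rvert$ | $\sigma^z_x$ |
| bosons | $\omega_x$ | $h_x=h_0$ | $\lvert J\rvert$ | $\max(\lvert\alpha\rvert,\lvert\lambda\rvert)$ | $n_x$ |

We assume $0<g\le W$ and $|U|,|\omega_0|,|h_0|\le W$. The letter $C$ denotes absolute constants.

For $1\le N\le\nu$, $H_x$ couples $|N-1,\uparrow\rangle$ to $|N,\downarrow\rangle$, with matrix element $g\sqrt N$ and detuning
$$\Delta_N=2h_x+\omega_x-U(N-1).$$
Rotating each doublet by less than $\pi/4$ gives a diagonal operator $e_x=e^{\Theta_x}H_xe^{-\Theta_x}$. Products of eigenstates of the $H_x$ form the *dressed basis*.

**Theorem 1.** There are absolute constants $a,c,\delta_0>0$ with the following property. In either setup, suppose that

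$$
\delta\le\delta_0,\qquad J_{\rm dis}\le\delta W,\qquad J_{\rm cl}\le\delta\,\frac{g^2}{W},\qquad 1\le\nu\le\delta^{-a}.\tag{2}
$$

Then an interval $\Lambda$ of $\ell$ sites is *localized* with probability at least $e^{-\delta^a\ell}$. This means that there is a unitary $\mathcal U$ on $\Lambda$ such that:

- $\mathcal U$ conserves $\mathcal N$, and $\mathcal UH_\Lambda\mathcal U^\dagger$ is diagonal in the dressed basis.
- If $O$ acts on at most two adjacent sites and $r\ge0$, then $\mathcal UO\mathcal U^\dagger$ differs by at most $\delta^{c(r+1)}\|O\|$ from an operator supported within distance $r$ of these sites. For $r=0$ that operator is $O$.

Let $Q$ be $\mathcal N$ or $H$, and let $q$ bound the norms of its local terms. Let $j_x$ be the current of $Q$ through a bulk bond, and put $\Gamma=\nu\max(J_{\rm dis},J_{\rm cl})$.

**Theorem 2.** Assume (2).

(i) In the infinite chain, for all $t\ge0$,
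$$\mathbb E\,\Big\|\int_0^tj_x(t')\,dt'\Big\|\le Cq\,(2+\Gamma t)^{\delta^a}\ln(2+\Gamma t).$$

(ii) Attach arbitrary hamiltonian or Lindblad reservoirs to the end sites of a chain of length $L$. Almost surely, for all large $L$, the long-time average of $j_x$ in any state has modulus at most $q\Gamma L^{-1/\delta^a}$. Both conductivities therefore vanish.

(iii) Fix $t$ and a site $x$ of the infinite chain. With probability at least $[e^{21}(2+\Gamma t)]^{-\delta^a}$, every operator $O$ on $x$ that is diagonal in the dressed basis obeys
$$\|O(t')-O\|\le3\delta^c\|O\|\qquad(0\le t'\le t).$$

Diffusion would give $t^{1/2}$ in (i) and $1/L$ in (ii). For $\Gamma t=\exp(\delta^{-a/2})$, the probability in (iii) is $1-O(\delta^{a/2})$.

We next state the tools. Consider a finite chain whose sites each carry finitely many independent variables, uniform in $[0,1]$. We use the following terminology.

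- An *interaction* is a sum $\Phi=\sum_I\Phi_I$ over intervals, where $\Phi_I$ acts on $I$ and depends only on the variables in $I$. The number of sites of $I$ is $|I|$.
- The norm $\|\cdot\|_*$ is the supremum norm plus the Lipschitz constant for the $\ell^1$ distance between variables. It is submultiplicative.
- A *rotation* is the time-ordered exponential, over unit time, of antihermitian interactions $A$.
- A function has *slope at least $s$* in a variable if changing that variable alone by $y$ always changes the function by at least $s|y|$.

**Proposition 3.** There are absolute constants $M_0,C_0$ with the following property. Let $M\ge M_0$ and $\epsilon\le M^{-C_0}$, and let each site have at most $M$ levels. Let $E$ be a real diagonal nearest-neighbour interaction, and $V$ a hermitian interaction with $\|V_I\|_*\le\epsilon^{2|I|}$. Assume that, for all configurations $\xi\ne\xi'$, the function $E(\xi')-E(\xi)$ satisfies two conditions:

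(a) For some $s=s(\xi,\xi')\ge1$, it has Lipschitz constant at most $Ms$, and slope at least $s$ in some variable.

(b) For each $x$ with $\xi_x\ne\xi'_x$, it has slope at least 1 in a variable within distance 1 of $x$.

Then there are a rotation $\mathcal U$, a real diagonal interaction $D$, and events $\mathcal B_I$ determined by the variables in $I$, with
$$\|A_I\|_*,\ \|D_I\|_*\le\epsilon^{|I|/5},\qquad\mathbb P(\mathcal B_I)\le M^{-10|I|},$$
such that $\mathcal U(E+V)\mathcal U^\dagger=E+D$ whenever no $\mathcal B_I$ occurs. Any fixed sum of diagonal one-site operators that commutes with all $V_I$ also commutes with all $A_I$.

The proof is in the Appendix. The essential feature is that no upper bound on $s$ is required.

**Lemma 4.** Let a rotation satisfy $\|A_I\|_*\le\kappa\eta^{|I|}$, with $\kappa\le1$ and $\eta\le1/30$. Let $O$ be a single term of an interaction, on an interval $X$. Then $\mathcal UO\mathcal U^\dagger-O=\sum_{I\supset X}O_I$, where for $r\ge0$
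$$\sum_{|I|\ge|X|+r}\|O_I\|_*\le2\kappa\, e^{2|X|}(15\eta)^{\max(1,r)}\|O\|_*.$$

*Proof.* In order $m\ge1$ of the Dyson series, consider intervals of total size $k$. Their sizes can be chosen in at most $2^k$ ways. Each must meet $X$ or an earlier interval, which leaves it at most $|X|+k$ positions. Their contribution is at most $\kappa(2\eta)^k[2(|X|+k)]^m\|O\|_*/m!$. Sum over $m$ and over $k\ge\max(1,r)$. ∎

## III. Disorder in the spin sector

### A. Proximity effect for bosons

We prove Theorem 1 for random $h_x$. Put $\theta=g/W$ and $P=\lceil\delta^{-a}\rceil$.

Write $\Phi=\mathcal O(\mathcal E)$ if $\|\Phi_I\|_*\le\mathcal E\delta^{c|I|}$ for all $I$. A rotation has *size* $\kappa$ if $A=\mathcal O(\kappa)$. The constant $c$ will decrease a bounded number of times. We fix $a$ afterwards and $\delta_0$ last, so factors $P^{C|I|}$ can be absorbed. By Lemma 4, a rotation of size $\kappa\le1$ changes an $\mathcal O(\mathcal E)$ interaction by $\mathcal O(\kappa\mathcal E)$.

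**The induced disorder.** For $1\le N\le\nu$ let
$$y_N=\frac{\Delta_N}{W\sqrt N},\qquad\chi_N=\frac{|y_N|}{\sqrt{y_N^2+4\theta^2}},$$
and set $\chi_0=\chi_{\nu+1}=1$. The exact one-site levels satisfy

$$\partial_he(n,\uparrow)=\chi_{n+1},\qquad\partial_he(n,\downarrow)=-\chi_n.\tag{3}$$

Cut the range of $h$ into $P^4$ equal cells. The $\nu^2$ affine functions $y_N$ and $y_N\pm y_{N'}$ $(N<N')$ have slopes at least $P^{-2}/W$. Discard every cell in which one of them falls below $P^{-6}$ in modulus. Each function removes at most three cells, so the discarded fraction is at most $3P^{-2}$.

On the remaining cells $P^{-6}\le|y_N|\le P$. Using $d\chi/d|y|=4\theta^2(y^2+4\theta^2)^{-3/2}$, we obtain, for distinct $N,N'\in\{1,\dots,\nu\}$,

$$\chi_N\ge P^{-7},\qquad\theta^2P^{-2}\le1-\chi_N\le2\theta^2P^{12},\qquad|\chi_N-\chi_{N'}|\ge\theta^2P^{-9}.\tag{4}$$

Condition each $h_x$ in $\Lambda$ on one remaining cell, and parametrize that cell by $u_x\in[0,1]$. Let $\gamma=\theta^2WP^{-13}$. By (3) and (4), any two levels $e,e'$ of a site obey

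$$
\frac{|\partial_u(e-e')|}{\gamma}\in
\begin{cases}[1,P^{22}]&\text{if they have the same }\tau,\\ \theta^{-2}\,[1,P^{22}]&\text{otherwise.}\end{cases}\tag{5}
$$

The mixing angles are $\frac12\arctan(2\theta/y_N)$, so $\|\Theta_x\|_*\le\theta P^{13}$.

We now transform $H_\Lambda$ in four steps. Every interaction below is defined for all $u$. The unitary equivalences hold outside the exceptional events that we collect along the way.

**Step 1: the disordered species alone.** Apply Proposition 3 to the isolated spin chain, with energy unit $WP^{-4}$, $s=1$, $M=P^{22}$ and $\epsilon=\delta^{1/8}$. The resulting rotation $\mathcal U_1$ acts only on spins and conserves $\sum_x\tau_x$. It maps $H_\Lambda$ to
$$\sum_xH_x+F+G+\mathcal O(\theta^2W).$$
Here $F=\mathcal O(W)$ is a function of the $\tau$'s, and the last term is the intersite coupling of the clean species. The term $G=\mathcal O(\theta W)$ is the change in the spin–boson coupling. Each of its matrix elements changes $\sum_x\tau_x$.

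Now conjugate with $e^\Theta$, where $\Theta=\sum_x\Theta_x$. By Taylor's formula, $F$ becomes $F+[\Theta,F]+\mathcal O(\theta^2W)$ and $G$ becomes $G+\mathcal O(\theta^2W)$. With $E_0=\sum_xe_x+F$, the hamiltonian is
$$E_0+V+\mathcal O(\theta^2W),\qquad V=G+[\Theta,F]=\mathcal O(\theta W).$$
Every matrix element of $V$ changes some $\tau_y$.

**Step 2: processes that change $\tau$.** Suppose more generally that $V=\mathcal O(\kappa W)$, with $\kappa\le1$, has this property. We construct an antihermitian $A=\mathcal O(\kappa)$ with $[A,E_0]=-V$.

Let $T$ be the part of $V_I$ given by one matrix element, which changes $\tau_y$, and let $k=|I|$. Let $d_r$ be its energy change, computed from $\sum_xe_x$ and the terms of $F$ contained in the $r$-neighbourhood of $I$. It depends on the configuration and variables in that neighbourhood.

By (5), $d_k$ has slope at least $WP^{-13}/2$ in $u_y$. There are at most $P^{12k}$ pairs of configurations on the $k$-neighbourhood. Hence $|d_k|\ge2b:=WP^{-70k}$ for all of them, outside an event of probability at most $P^{-40k}$ determined by at most $3k$ sites. Since $\|d_{r+1}-d_r\|_*\le W\delta^{cr}$, we then have $|d_r|\ge b$ for all $r\ge k$.

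Take a smooth odd function $\varphi$ equal to $1/d$ for $|d|\ge b$, with $|\varphi^{(i)}|\le Cb^{-1-i}$ for $i\le2$. Define
$$A=\sum_TT\Big(\varphi(d_k)+\sum_{r\ge k}\big[\varphi(d_{r+1})-\varphi(d_r)\big]\Big).$$
We have $\|\varphi(d_k)\|_*\le P^{Ck}/W$. The $r$-th bracket involves at most $k+2r+2$ sites and has norm at most $P^{Ck}\delta^{cr}/W$. Thus $A=\mathcal O(\kappa)$, and $[A,E_0]=-V$ outside the exceptional events.

For $\Phi=\mathcal O(\kappa W)$ it follows that
$$
\begin{aligned}
e^{\mathrm{ad}A}(E_0+V+\Phi)&=E_0+\Phi+(e^{\mathrm{ad}A}-1)(V+\Phi)-\int_0^1(e^{s\,\mathrm{ad}A}-1)V\,ds\\
&=E_0+\Phi+\mathcal O(\kappa^2W).
\end{aligned}
$$
Taking $\kappa=\theta$ gives $E_0+\mathcal O(\theta^2W)$. Split this remainder into a part $\Phi$ that conserves every $\tau_x$ and the rest, and repeat with $\kappa=\theta^2$. The result is
$$E_0+\Phi+\mathcal O(\theta^4W),\qquad\Phi=\mathcal O(\theta^2W).$$

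**Step 3: the clean species in the induced disorder.** By (5), Proposition 3 applies to $\sum_xe_x+\Phi$, with energy unit $\gamma$ and $M=P^{22}$. Its rotation commutes with every $\tau_x$, so it leaves $F$ unchanged. We reach
$$\sum_xe_x+F+D+\mathcal O(\theta^4W),$$
with $D=\mathcal O(\theta^2W)$ diagonal.

**Step 4: both species on a coarser lattice.** Let $\eta=\delta^c$ for the current value of $c$. Choose an integer $R\ge1$ with $\eta^{R/2}\le\theta^2\le\eta^{(R-1)/2}$. Merge groups of $R$ consecutive sites into single sites, allowing the last group to be shorter.

Let $E$ consist of $\sum_xe_x$ and the terms of $F+D$ with $|I|\le R$. This is a nearest-neighbour interaction between groups. Every other term has norm at most $\theta^2W\eta^{\max(R,|I|)/2}$. If $I$ meets $k$ groups, then $\max(R,|I|)\ge kR/3$. In the energy unit $\gamma/2$, the remainder therefore satisfies the hypothesis on $V$ with $\epsilon=\eta^{R/14}$. Taking $M=P^{23R}$, we have $\epsilon\le M^{-C_0}$ for small $a$, uniformly in $R$.

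To check (a) and (b), consider the derivative of $E(\xi')-E(\xi)$ in any one variable. The contribution of $F$ is at most $\theta^{-2}\gamma/4$, and that of $D$ is at most $\gamma/4$. Suppose that the configurations differ at an original site $x$.

- If some $\tau_y$ with $|y-x|\le R$ changes, then by (5) the slope in $u_y$ is at least $\theta^{-2}\gamma/2$.
- Otherwise, the terms of $F$ that depend on $u_x$ cancel, and the slope in $u_x$ is at least $\gamma/2$.

This proves (b). It also gives (a), with $s=\theta^{-2}$ if some $\tau$ changes, and with $s=1$ otherwise, since $F$ then cancels entirely. Proposition 3 completes the diagonalization by a rotation that has size 1 on the original lattice.

**Conclusion.** Multiply all these unitaries and undo $e^\Theta$ at the end. The product $\mathcal U$ is a rotation of size 1. It conserves $\mathcal N$ and diagonalizes $H_\Lambda$ in the dressed basis. Lemma 4 gives the locality bound.

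Merging the exceptional events attached to each interval gives $\mathbb P(\mathcal B_I)\le5P^{-10|I|}$. The Lovász local lemma [16] states that no $\mathcal B_I$ occurs with probability at least $\prod_I(1-x_I)$, provided that the numbers $x_I\in(0,1)$ satisfy
$$\mathbb P(\mathcal B_I)\le x_I\prod_{I'\cap I\ne\emptyset}(1-x_{I'}).$$
This holds for $x_I=P^{-5|I|}$, because the product then exceeds $2^{-|I|}$. Including the choice of cells, $\Lambda$ is localized with probability at least
$$(1-3P^{-2})^\ell(1-2P^{-5})^\ell\ge e^{-\delta^a\ell}.\qquad∎$$

### B. Transport and memory

We derive Theorem 2 from Theorem 1, in either setup. Let $\Lambda$ be a localized interval in the bulk, with $\ell\ge20$. Split $Q_\Lambda=Q^-+Q^+$ at its midpoint, where the current is $j=i[H_\Lambda,Q^-]$.

Let "off" denote the off-diagonal part in the dressed basis. This operation preserves supports and at most doubles norms. Since $\mathcal UQ_\Lambda\mathcal U^\dagger$ is diagonal, we may define
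$$Y=\mathcal U^\dagger\,\mathrm{off}(\mathcal UQ^-\mathcal U^\dagger)\,\mathcal U=-\,\mathcal U^\dagger\,\mathrm{off}(\mathcal UQ^+\mathcal U^\dagger)\,\mathcal U.$$
The operator $Q^--Y$ commutes with $H_\Lambda$, so $j=i[H_\Lambda,Y]$.

Let $B$ act on the last site of $\Lambda$. Apply the locality bound with $r=\lfloor\ell/5\rfloor$ to $B$ and to each term of $Q^-$. The approximants have disjoint supports, so
$$\|[B,Y]\|\le C\ell q\,\delta^{c\ell/5}\|B\|.$$
The second expression for $Y$ gives the same bound at the first site. Each coupling of $\Lambda$ to its exterior is a sum of five products of norm at most $\Gamma$. Hence

$$\|Y\|\le C\ell q,\qquad\|j-i[H,Y]\|\le C\ell q\,\Gamma\delta^{c\ell/5}.\tag{6}$$

Currents through two bonds at distance $r$ differ by the time derivative of an operator of norm at most $2rq$.

For (i), choose
$$\ell=20+\Big\lceil\frac{5\ln(2+\Gamma t)}{c\ln(1/\delta)}\Big\rceil\le21+\ln(2+\Gamma t).\tag{7}$$
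Then (6) gives $\|\int_0^tj\|\le C\ell q$. Disjoint intervals are independent, so the mean distance from $x$ to the midpoint of a localized one is at most $\ell e^{\delta^a\ell}$. This proves (i).

For (ii), choose $\ell=\lfloor(\ln L)/(2\delta^a)\rfloor$. Each of at least $L/(2\ell)$ disjoint bulk intervals is localized with probability at least $L^{-1/2}$. By the Borel–Cantelli lemma, almost surely one of them is localized for every large $L$. The reservoirs do not act on $Y$, so the long-time average of $i[H,Y]$ vanishes. For small $\delta$ and large $L$, the error in (6) is below $q\Gamma L^{-1/\delta^a}$.

For (iii), centre an interval of length (7) on $x$, and suppose that it is localized. Then $\tilde O=\mathcal U^\dagger O\mathcal U$ commutes with $H_\Lambda$. The locality bound, applied to $O$ and to operators on the two end sites, gives

$$\|\tilde O-O\|\le\delta^c\|O\|,\qquad\|[H,\tilde O]\|\le\Gamma\delta^{c+c\ell/5}\|O\|.\tag{8}$$

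Integration in time proves (iii). ∎

### C. Loss of memory above the scale $g^2/W$

Take $\nu=1$, $\alpha=\lambda=0$ and $J>0$, and let $g/W\to0$. Let $\mathcal C(t)$ be the infinite-temperature autocorrelation of $2n_x-1$ in the infinite chain. Since $\|\Theta_x\|\le g/|\Delta_1|$, the difference between bare and dressed occupations tends to zero in probability.

If $\delta=JW/g^2\to0$, Theorem 2(iii) gives $\mathcal C(t)\to1$ in probability, uniformly for $Jt\le\exp(\delta^{-a/2})$.

If instead $JW/g^2\to\infty$, then for each fixed $s$
$$\mathcal C(s/J)\to\mathsf J_0(2s)^2\quad\text{in probability},$$
where $\mathsf J_0$ is the Bessel function. This is the decaying autocorrelation of the clean XX chain.

To prove this, recall that Lieb–Robinson bounds do not depend on on-site terms [17]. Up to an arbitrarily small error, we may thus restrict the dynamics to a fixed window. In that window all $|\Delta_1|\ge\eta W$ with probability $1-O(\eta)$. On this event, $e^\Theta He^{-\Theta}$ differs from $H|_{g=0}$ by at most $C(g^2+Jg)/(\eta W)$ per site. Multiplied by $s/J$, this tends to zero. Finally let $\eta\to0$.

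Thus $g^2/W$ cannot be replaced by a parametrically larger scale in Theorem 2(iii).

## IV. Disorder in the bosonic sector

### A. Proximity effect for spins

For random $\omega_x$, Eq. (3) is replaced by
$$\partial_\omega e(n,\uparrow)=-n-\tfrac12(1-\chi_{n+1}),\qquad\partial_\omega e(n,\downarrow)=-n+\tfrac12(1-\chi_n).$$
The choice of cells and the bounds (4) are unchanged. Two levels with the same $n$ have slopes differing by $\frac12(1-\chi_n)+\frac12(1-\chi_{n+1})$. For different $n$, the difference lies between $\min_N\chi_N$ and $\nu+1$. Hence (5) holds with $\tau=n$.

In Step 1 we now diagonalize the isolated Bose–Hubbard chain. Its level differences have slopes between $1$ and $\nu$ in the unit $WP^{-4}$, so Proposition 3 applies with the same parameters. Both $G$ and $\Theta$ change $\sum_xn_x$. The remaining steps use only (5) and the form of the hamiltonian after Step 1. This completes the proof of Theorems 1 and 2.

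### B. Unbounded occupation

Remove the cutoff, in either setup, and consider a finite chain of any length. Let $\rho\propto e^{-\mu\mathcal N}$ with $\mu>0$, a stationary state of finite density, and put $\|A\|_\rho^2=\operatorname{Tr}\rho A^\dagger A$.

**Theorem 5.** Assume the bounds on $J_{\rm dis}$ and $J_{\rm cl}$ in (2), with $\delta\le\delta_0(\mu)$. Let $x$ be at least $\delta^{-a/2}$ sites from the ends. With probability at least $1-\delta^{a/2}$, every bounded operator $O$ on $x$ that is diagonal in the dressed basis obeys
$$\|O(t)-O\|_\rho\le3\delta^c\|O\|\quad\text{for}\quad0\le J_*t\le\exp(\delta^{-a/2}),$$
where $J_*=\max(J_{\rm dis},J_{\rm cl})$.

*Proof.* Let $\|O\|=1$, $\nu=\lfloor\delta^{-a}\rfloor$ and $\ell=\lfloor\delta^{-a/2}\rfloor$. With the stated probability, the interval $\Lambda$ of $\ell$ sites centred on $x$ is localized for the model with cutoff $\nu$. Define $\tilde O=\mathcal U^\dagger O\mathcal U$ on the sectors $\mathcal N_\Lambda\le\nu$, and $\tilde O=0$ on the others. This operator commutes with the untruncated $H_\Lambda$.

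Let $\mathcal N'$ count the excitations in $\Lambda$ and its two neighbouring sites. It commutes with $\tilde O$ and with both boundary couplings. On the sectors $\mathcal N'\le\nu$ the cutoff has no effect, so (8) holds. On each other sector, $\|[H,\tilde O]\|\le CJ_*\mathcal N'$.

Since $\rho$ is a product state, $\operatorname{Tr}\rho\,e^{\mu\mathcal N'/2}=C_\mu^{\ell+2}$ for a constant $C_\mu$. For small $\delta$ this gives $\|\mathcal N'\mathbf 1_{\mathcal N'>\nu}\|_\rho\le e^{-\mu\nu/5}$. The dynamics preserves $\|\cdot\|_\rho$, so
$$\|O(t)-O\|_\rho\le2\delta^c+4e^{-\mu\nu/5}+J_*t\,\big(\nu\delta^{c\ell/5}+Ce^{-\mu\nu/5}\big)\le3\delta^c.\qquad∎$$

## V. Perspectives

### A. Experimental implementations

Reference [9] suggests arrays of microwave resonators coupled to qubits [18]. In the closed model of such an array, Theorem 2 shows that randomizing only the qubit frequencies removes normal photon conduction, even when the direct qubit couplings far exceed the dispersive shift $g^2/W$. Section III C identifies $JW/g^2$ as the parameter that controls local photon memory. Our constants are extremely conservative and do not locate a threshold in a device. Losses in the bulk are not included.

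### B. Future directions

Three questions remain open. The first is whether typical samples are localized forever, which requires control of resonant regions as in Refs. [11–13]. The second is whether the conductivity vanishes exactly without an occupation cutoff, since rare dense clusters might carry current. The third is whether normal conduction returns for $J\gg g^2/W$, where we have shown only a loss of local memory.

## Appendix: A convergent locator expansion

We prove Proposition 3. The iteration follows Imbrie [11] and De Roeck et al. [14]. We take from them the geometric scales, the telescoping of denominators, the notion of a crowded term, and the two nonresonance conditions with their fractional-moment estimate. Matrix units also serve as labels in Ref. [12].

The new ingredient is Lemma 7. It replaces the Jacobian estimate of Ref. [14] by successive one-variable integrations, and this is why $s$ may be unbounded.

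Throughout, $M$ is large, $K=M^{1000}$, $\epsilon\le K^{-500}$ and $L_n=(3/2)^n$.

### 1. The iteration

Add an inert one-level site at each end of the chain, and label the sites $1,\dots,\ell$. Consider an operator $|\xi'\rangle\langle\xi|$ on an interval $I$ with $\mathrm{len}=|I|-1\ge1$ bonds. It is *active* at $x$ if $\xi_x\ne\xi'_x$. We call it a *unit* if it is inactive at both endpoints. Its bare energy change $E(\xi')-E(\xi)$ then involves only $I$.

A nonzero product of units on intersecting intervals is a unit. We use two elementary facts.

**(F1)** At a site where one factor is inactive or absent, the product is active exactly when the other factor is.

**(F2)** Two units commute unless one of them is active in the intersection of their intervals.

A *term* is a unit times an amplitude that depends on the variables in $I$. It carries a *weight* $w\ge\mathrm{len}$, and weights add in products. Terms are labelled by their construction, so the list of terms is not random.

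Before step $n\ge0$ the hamiltonian is $E+\mathcal D_n+\mathcal V_n$. Here $\mathcal D_n$ consists of diagonal terms with $w<L_n$, and $\mathcal V_n$ of terms with $w\ge L_n$. For each unit, one new term of weight $\max(\mathrm{len},L_n)$ enters $\mathcal V_n$. We call it a *leaf*, and allow its amplitude to vanish. The initial leaves come from expanding each $V_I$ on $I$ enlarged by one site on each side. They have norm at most $\epsilon^w$.

Let $X_n$ be the sum of the off-diagonal terms of $\mathcal V_n$ with $w<L_{n+1}$. Take such a term $T$, on $[i_0,j_0]$. For $[i,j]\supset[i_0,j_0]$, let $d_{ij}$ be its energy change under $E$ and the terms of $\mathcal D_n$ inside $[i,j]$. This is a diagonal operator on $[i,j]\setminus[i_0,j_0]$. Then $A_n=\sum_TT/d_{1\ell}$ solves $[A_n,E+\mathcal D_n]=-X_n$.

To make $A_n$ local, write
$$\frac1{d_{1\ell}}=\frac1{d_{1j_0}}-\sum_{j>j_0}\frac{d_{1j}-d_{1,j-1}}{d_{1j}\,d_{1,j-1}}.$$
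The numerator times $T$ equals $\sum[D',T]$, summed over the terms $D'$ of $\mathcal D_n$ that end at $j$ and meet $T$.

Each resulting product starts at some site $i_1$ and carries a factor $f(1)$, where $f(i)$ is $1/d_{ij_0}$ or $1/(d_{ij}d_{i,j-1})$. Telescope again:
$$f(1)=f(i_1)+\sum_{i<i_1}[f(i)-f(i+1)].$$
By the product rule, each bracket supplies one more denominator and one commutator with a diagonal term $D''$ that starts at $i$ and meets $T$.

Thus $A_n$ is a sum of *generators*. Each is, up to sign, a product of $T$ and at most two diagonal terms, divided by at most three denominators. These denominators involve only the generator's own interval, so they are numbers. A generator has weight in $[L_n,4L_n]$, and each choice of factors gives at most eight generators.

Conjugation with $e^{A_n}$ yields
$$E+\mathcal D_n+(\mathcal V_n-X_n)+\sum_{m\ge1}\frac1{m!}\,\mathrm{ad}_{A_n}^m\Big(\mathcal V_n-\frac{X_n}{m+1}\Big).$$
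Expand the last sum into products, dropping the commutators that vanish by (F2). Collect all products with the same *seed* in $\mathcal V_n$, the same multiset of $m$ generators and the same resulting unit. Their sum is a *composite*. Its amplitude is the product of the amplitudes of its factors, times a coefficient of modulus at most $2^m$. Its weight is at least $2L_n$.

A composite with $\mathrm{len}>3w/4$ is *kept* as a term of $\mathcal V_{n+1}$. Any other composite is *crowded*, and is added to the new leaf with the same unit. That leaf has weight

$$\max(\mathrm{len},L_{n+1})\le3w/4.\tag{A1}$$

Finally, the diagonal terms of $\mathcal V_n$ with $w<L_{n+1}$ join $\mathcal D_n$ to form $\mathcal D_{n+1}$, and the terms with $w\ge L_{n+1}$ pass to $\mathcal V_{n+1}$. The construction is symmetric under adjoints, so $A_n$ is antihermitian and all denominators are real.

### 2. Counting

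**Lemma 6.** The sum of $M^{-125w}$ over all leaves, generators and composites with a given left endpoint is at most 1.

*Proof.* Let $z_0=M^{-10}$ and $z_{n+1}=z_nM^{-20/\sqrt{L_n}}$, so that $z_n\ge M^{-120}$. Put
$$\psi_n=z_n^{\,w}M^{-2(w-\mathrm{len})}.$$
For a product, $\psi_n$ is the product of the values on the factors, times $M^{-2o}$. Here $o\ge0$ is the total length of the factors minus the length of the product.

We show by induction that $\sum\psi_n\le1$, where the sum runs over the leaves and composites made before step $n$ with a given left endpoint. The leaves entering $\mathcal V_n$ contribute at most
$$\sum_{k\ge1}M^{2k+2}M^{-10\max(k,L_n)}\le M^{-5L_n}.$$

Let $\zeta=M^{-9\sqrt{L_n}}$. In a generator with given left endpoint, each factor has at most $5L_n$ positions, and $T$ has weight at least $L_n$. These generators therefore satisfy
$$\sum\psi_{n+1}\le8(1+5L_n)^3M^{-20\sqrt{L_n}}\le\zeta^2.$$

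Now fix a seed $T$ and $m$ generators. At most $o+m$ sites are covered more than once, so there are at most $M^{2(o+m)}$ resulting units. The factor $M^{2o}$ cancels against $M^{-2o}$.

The generators start in a window of at most $\mathrm{len}(T)+1+8mL_n$ sites. The sum of $\prod\psi_{n+1}$ over their multisets is at most
$$\zeta^m\prod_A\big(1-\psi_{n+1}(A)/\zeta\big)^{-1}\le\zeta^m\,e^{4\zeta w(T)+16\zeta mL_n},$$
where $A$ runs over the generators starting in that window. Also $e^{4\zeta w(T)}\psi_{n+1}(T)\le\psi_n(T)$, and the seed has at most $1+4mL_n$ positions. The new composites thus contribute at most
$$\sum_{m\ge1}(1+4mL_n)\big(M^2\zeta e^{16\zeta L_n}\big)^m\le M^{-\sqrt{L_n}}.$$
For large $M$, all these increments, including the $\zeta^2$, sum to less than 1. This closes the induction. The lemma follows because $\psi_n\ge M^{-122w}$. ∎

### 3. Ordering the denominators

Each term has a binary tree that records its construction from leaves. For a generator, join the trees of $T$, $D'$ and $D''$ in turn, and *mark* the top node. For a composite, choose one of its products, and join the generators to the seed in the order of the commutators.

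Each node has a unit, an interval and a weight. The following properties hold by construction.

**(T1)** A node has at most one marked child.

**(T2)** If $v$ is marked and has sibling $v'$, then $v$ or $v'$ is active in the intersection of their intervals.

**(T3)** If $v$ is marked, its sibling has weight at least $w(v)/4$. Every sibling of an ancestor of $v$ is diagonal or has weight at least $w(v)/4$.

For (T3), note that if $v$ belongs to step $n$, then each such off-diagonal sibling contains a term of some $\mathcal V_{n'}$ with $n'\ge n$.

Call a sequence of marked nodes *triangular* if each member has an active site at distance at least 2 from the intervals of all earlier members.

**Lemma 7.** The marked nodes of a kept composite of weight $w$ can be divided into:

1. nodes inside disjoint proper subtrees of total weight at most $w/2$;
2. nodes of total weight at most $4w$;
3. twelve triangular sequences.

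*Proof.* Call a bond *private* if exactly one leaf of the tree covers it. There are at least $2\,\mathrm{len}-w>w/2$ private bonds. Call a node *buried* if its interval contains no private bond. The leaves that are not buried have total weight above $w/2$. Hence the maximal buried nodes have total weight at most $w/2$. Their subtrees give class 1.

Deleting the private bonds cuts the interval into *blocks*. Each buried node lies in one block. Let $v$ be marked and not buried, with sibling $v'$ and parent $z$.

If $v'$ is buried, it is a maximal buried node, and we charge $v$ to it.

Otherwise, the intersection of the intervals of $v$ and $v'$ lies in a block $S(v)$. One of these two nodes contains the private bond on the left of $S(v)$, and the other contains the one on its right. So $z$ is the lowest node containing both bonds. By (T1), distinct nodes $v$ have distinct blocks $S(v)$.

Suppose that an off-diagonal sibling of $z$, or of an ancestor of $z$, meets $S(v)$. That sibling contains neither adjacent private bond, so it is a maximal buried node inside $S(v)$. In this case we charge $v$ to it.

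Each maximal buried node is charged at most twice, once through its sibling and once through its block. By (T3), the charged nodes have total weight at most $2\cdot4\cdot w/2=4w$. They give class 2.

For every remaining $v$, (F1) shows that $z$ and all its ancestors have the same active sites in $S(v)$. Consider those $v$ that contain the private bond on the left of $S(v)$. Their intervals end in $S(v)$. Say that $v$ has type I if it is active in $S(v)$, and type II otherwise. List the nodes of one type as $v_1,v_2,\dots$, with blocks $S_1<S_2<\cdots$.

We claim that $v_k$ has an active site in $S_{k-1}$ or to its right. For type I this is immediate. For type II, (T2) and (F1) show that the parent of $v_{k-1}$ is active in $S_{k-1}$, and hence so are all its ancestors. There are two cases.

- If $v_k$ contains the private bond on the left of $S_{k-1}$, it contains both adjacent bonds. It is then that parent or one of its ancestors, so it is active in $S_{k-1}$.
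- Otherwise, $v_k$ lies entirely in or to the right of $S_{k-1}$. Being marked, it has an active site.

This proves the claim. The site it provides is separated by $S_{k-2}$ from the interval of every $v_i$ with $i\le k-3$. Splitting the list by $k$ modulo 3 thus gives three triangular sequences for each type. Reflection gives six more for the nodes that contain the bond on the right of $S(v)$. ∎

### 4. Nonresonance and amplitudes

For a marked node $v$, let $p_v$ be the maximum of 1 and of $1/|d|$ over its denominators. At step $n$ we impose two conditions.

**(N1)** Take any off-diagonal unit on an interval $I$ with $\mathrm{len}\le4L_n$. Its energy change under $E$ and the terms of $\mathcal D_n$ inside $I$ has modulus at least $sK^{-L_n}$, with $s$ as in (a).

**(N2)** Take any kept composite of step $n$, with interval $I$ and weight $w$. Each of its twelve sequences satisfies $\prod p_v\le K^w$.

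Each condition is attached to its interval $I$. Only terms within distance $L_n$ of $T$ affect $d_{ij}$, so (N1) covers every denominator in the telescoping. It implies $p_v\le K^{w(v)}$.

Let $\mathcal G_n(I)$ be the set on which all conditions of steps before $n$, attached to subintervals of $I$, hold. It is determined by the variables in $I$. We claim that on $\mathcal G_n(I)$, for objects inside $I$ made before step $n$:

- Every node $z$ satisfies $\prod p_v\le K^{34w(z)}$, the product running over the marked nodes of its subtree. For kept composites, 34 can be replaced by 33.
- Leaves have amplitudes with $\|\cdot\|_*\le\epsilon^w$.
- All amplitudes satisfy
$$\|\cdot\|_*\le(K^{105}\epsilon)^w\le\epsilon^{3w/4}M^{-125w}.\tag{A2}$$

Assume this for $n$. By (A2) and Lemma 6, the contribution of $\mathcal D_n$ to a denominator has Lipschitz constant at most $1/2$ on $\mathcal G_n(I)$. Each denominator therefore has Lipschitz constant at most $2Ms$ there, and retains at least half of each slope in (a) and (b).

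Now work on $\mathcal G_{n+1}(I)$. The bound with exponent 34 holds for the new generators by (N1), and hence for their products with seeds. For a kept composite, Lemma 7, (N1) and (N2) give
$$\prod p_v\le K^{17w}K^{4w}K^{12w}=K^{33w}.$$

An amplitude is the product of a coefficient of modulus at most $2^w$, at most $w$ leaf amplitudes, and at most $3w$ reciprocal denominators. Its modulus is therefore at most $Z=(2K^{102}\epsilon)^w$.

Let $u,u'\in\mathcal G_{n+1}(I)$ be at distance $\varrho$. If $6wMK^w\varrho\ge1$, the amplitude changes by at most $2Z\le12wMK^wZ\varrho$. Otherwise, each ratio $d(u)/d(u')$ differs from 1 by at most $2MK^w\varrho$, because $s$ cancels between the Lipschitz bound and (N1). The product of these ratios differs from 1 by at most $12wMK^w\varrho$. The product of the leaf amplitudes changes by at most $w\epsilon^w\varrho$. In both cases (A2) follows.

Finally, sum (A2) over the crowded composites that form a new leaf of weight $w'$. By (A1) and Lemma 6, the sum is at most $\epsilon^{w'}$. This closes the induction, and shows that all the expansions converge absolutely.

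### 5. Probability of a resonance

Let $\mathcal B_I$ be the event that, for some $n$, $\mathcal G_n(I)$ holds but a condition of step $n$ attached to $I$ fails. If no $\mathcal B_I$ occurs, then all conditions hold at all steps.

For (N1), vary only the variable provided by (a). Within $\mathcal G_n(I)$, the values for which $|d|<sK^{-L_n}$ form a set of diameter at most $4K^{-L_n}$. Summing over units, and over $n$ with $4L_n\ge\mathrm{len}$, gives probability at most $M^{-200\,\mathrm{len}}$.

For (N2), consider a triangular sequence. For a member $v$, of step $k$ and with interval $I_v$, define
$$f_v=\mathbf 1_{\mathcal G_k(I_v)}\,p_v^{1/2}.$$
This function depends only on the variables in $I_v$. By (b) and triangularity, the denominators of $v$ have slope at least $1/2$ in a common variable on which no earlier member depends. The integral of $f_v$ over that variable is at most
$$1+\int_1^\infty12\,y^{-2}\,dy=13,$$
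whatever the other variables are.

Integrate the members in reverse order. There are at most $w$ of them, so $\mathbb E\prod f_v\le13^w$. By Markov's inequality, (N2) fails on $\mathcal G_n(I)$ for a given composite with probability at most $12(13K^{-1/2})^w\le M^{-490w}$. Lemma 6 bounds the sum over composites on $I$ by $M^{-365\,\mathrm{len}}$. After the inert sites are removed, $\mathbb P(\mathcal B_I)\le M^{-10|I|}$.

If no $\mathcal B_I$ occurs, then $\mathcal V_n\to0$ by (A2). The unitary $\mathcal U=\lim e^{A_n}\cdots e^{A_0}$ maps $E+V$ to $E+D$, where $D=\lim\mathcal D_n$.

It remains to define $A_n$ and $D$ for all values of the variables. A real Lipschitz function on a subset of a metric space extends to the whole space with the same Lipschitz constant and supremum norm [19]. Extend the real and imaginary parts of each amplitude in this way, as functions of the variables in its interval. On each interval, take the antihermitian part of $A_n$ and the real part of $D$. Amplitudes that vanish because of a conservation law remain zero.

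By (A2) and Lemma 6,
$$\|A_{n,I}\|_*\le C\epsilon^{\frac34\max(L_n,|I|-1)},\qquad\|D_I\|_*\le\epsilon^{|I|/5}.$$
Running $2^{n+1}A_n$ for a time $2^{-n-1}$, for $n=0,1,\dots$, exhibits $\mathcal U$ as a rotation with $\|A_I\|_*\le\epsilon^{|I|/5}$. This proves Proposition 3. ∎
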